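\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{A Short Proof of the Latency Trade-off for Wireless Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider users who offload matrix products over a wireless interference network to edge servers, some of which straggle. Li, Tao, Zhang and Simeone found an achievable triplet of upload, computation and download latencies for this system. Their proof rests on earlier degrees-of-freedom theorems for X-multicast and cooperative X channels. This paper gives a short proof that includes the physical layer. One alignment lemma serves both links. It precodes with monomials in the raw channel coefficients of the unintended receivers, so that decodability can be read off from degrees. The one case it does not cover is settled by channel inversion over finitely many slots. The resulting download latency is never larger than the original one, and it is within a factor of two of the lower bound for all feasible repetition and recovery orders. The lower bounds for the two links are also rederived from a single inequality.
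\end{abstract}

\begin{IEEEkeywords}
Matrix Multiplication, Straggler, Edge Computing, Interference Alignment, Coded Computing
\end{IEEEkeywords}

\section{Introduction}

\textbf{Motivation and scope:} In mobile edge computing (MEC), a user who wants the product of its data with a large matrix sends the data to edge nodes (ENs), waits for them to compute, and receives the result. Sending each input to several ENs lengthens the upload. In return, it protects against slow servers and lets the ENs cooperate in the downlink. The main theorem of Li, Tao, Zhang and Simeone \cite[Theorem 1]{LTZS} quantifies this exchange at high signal-to-noise ratio.

The network-layer part of that theorem is a counting argument. The difficulty lies in the degrees of freedom (DoF) of the two wireless links, which \cite{LTZS} imports from \cite[Lemma 1]{XTL} and \cite[Theorem 2]{HND}. Our aim is to prove the whole theorem, with these DoF statements, in a few pages.

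\textbf{Background and related works:} Maximum distance separable (MDS) codes were used against stragglers in \cite{Lee}. They were cascaded with repetition codes in \cite{ZS1} and combined with cooperative downlink transmission in \cite{ZS2}. We keep the storage code and the task assignment of \cite{LTZS}.

Interference alignment by monomial precoders over many slots is due to Cadambe and Jafar \cite{CJ}, who also gave finite schemes for X networks with two receivers. Hachem, Niesen and Diggavi \cite{HND} extended alignment to multicast groups. Zero-forcing (ZF) was combined with alignment by Maddah-Ali and Niesen \cite{MN} for three users, and by Xu, Tao and Liu \cite{XTL} in general. Girgis \emph{et al.} \cite{Girgis} zero-force at cyclically neighboring receivers, a schedule that we borrow. They also report a larger DoF in part of the range, which we do not use.

The obstacle in combining the two techniques is that the gains left after ZF are minors of one matrix, and hence are dependent. The proofs in \cite{MN,XTL} introduce extra precoding factors to deal with this. For related networks, algebraic independence of such gains is checked through Jacobians, in part by computer \cite{AEV,BW}.

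\textbf{Overview and main contributions:} We avoid this obstacle by never forming monomials in the minors. A large box of monomials in the channel coefficients themselves is almost invariant under multiplication by any fixed polynomial, a fact also used in \cite{Sun} for distributed linear computation. The contributions are as follows.
\begin{itemize}
\item We prove one alignment lemma that gives the uplink DoF and all but one case of the downlink DoF. It needs no auxiliary random factors and no algebraic independence argument.
\item In the remaining case, where a cooperating set has one node fewer than there are users, we replace asymptotic alignment by channel inversion over a fixed number of slots.
\item We schedule all non-straggling ENs together. This recovers \cite[Theorem 1]{LTZS} with a download latency that is never larger and is sometimes strictly smaller.
\item Independently of the above, we derive the upload and download lower bounds of \cite[Theorem 2]{LTZS} from one inequality, based on the arguments of \cite{CJ,STS}.
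\end{itemize}

Section \ref{sec:model} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:scheme} contains the complete proof of the main theorem. Examples follow in Section \ref{sec:examples}, and Section \ref{sec:concl} concludes. The Appendix treats the converse.

Notations: $[K]=\{1,\dots,K\}$, $(x)^+=\max\{x,0\}$ and $H_K=\sum_{k=1}^K1/k$. A binomial coefficient $\binom ab$ is zero unless $0\le b\le a$. The submatrix of $\bH$ with rows $\cJ$ and columns $\cS$ is $\bH_{\cJ,\cS}$. We write $\adj$ for the adjugate, $\mathbf e_k$ for a unit vector and $\Ent$ for entropy.

\section{Problem Formulation}\label{sec:model}

\subsection{MEC Network Model}
The model is that of \cite{LTZS}. There are $M$ users and $K$ ENs, each with one antenna. On either link, receiver $j$ observes in slot $\ell$
\begin{equation}
Y_j(\ell)=\bh_j(\ell)\mathbf X(\ell)+Z_j(\ell),\qquad Z_j(\ell)\sim\mathcal{CN}(0,1).
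\end{equation}
Here $\mathbf X(\ell)$ lists the transmitted symbols and $\bh_j(\ell)$ is row $j$ of the channel matrix $\bH(\ell)$. The channel coefficients are i.i.d.\ over node pairs and slots, have a continuous distribution, and are known to all nodes. For each channel realization, every transmitter has average power at most $P$, which may differ between the links.

Each user has $N$ inputs $\mathbf u\in\mathbb F_{2^B}^{n}$ and wants the outputs $\mathbf{Au}$, where $\mathbf A\in\mathbb F_{2^B}^{m\times n}$. Each EN stores $\mu m$ linear combinations of the rows of $\mathbf A$, with $1/K\le\mu\le1$.

\subsection{Task Offloading Procedure}
Every input is assigned to a set of ENs. The average size $r$ of these sets is the \emph{repetition order}. The inputs are uploaded to their ENs in $T^{\rm u}$ slots.

An EN $k$ that holds $U_k$ inputs multiplies them by its stored rows in time $\mu mU_k\omega_k$, where the $\omega_k$ are i.i.d.\ exponential with mean $1/\eta$. Computing stops at the time $T^{\rm c}$ when $q$ ENs have finished. Their set is $\cK_q$, and $q$ is the \emph{recovery order}.

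The ENs in $\cK_q$ then transmit for $T^{\rm d}$ slots. A policy is feasible if the probability that some user misses some output vanishes as $B\to\infty$.

\subsection{Performance Metric}
The normalized uploading, computation and downloading times (NULT, NCT and NDLT) are
\begin{equation}
\tau^{\rm u}=\lim_{P\to\infty}\lim_{B\to\infty}\frac{\E[T^{\rm u}]\log P}{NnB},\quad
\tau^{\rm c}=\lim_{m\to\infty}\frac{\E[T^{\rm c}]}{Nm/\eta},\quad
\tau^{\rm d}=\lim_{P\to\infty}\lim_{m\to\infty}\lim_{B\to\infty}\frac{\E[T^{\rm d}]\log P}{NmB}.
\end{equation}
A triplet is achievable if some feasible policy has latencies no larger than its entries. As in \cite[Remark 1]{LTZS}, a policy may cut $\mathbf A$ horizontally and process the parts in turn after a common upload.

We use the divisibility conventions on which the construction of \cite{LTZS} relies. Thus $\binom Kr$ divides $N$, the fraction $\mu$ is rational, and $m$ grows through values for which all row counts below are integers.

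\section{Main Results}\label{sec:main}

\subsection{Key Ideas}
We treat the entries of $\bH$ as indeterminates, so that decodability becomes linear independence of functions. Data meant for a group of receivers is precoded with monomials in the rows of $\bH$ \emph{outside} that group. At an outside receiver, the channel multiplies these monomials by a polynomial in the same variables, which barely enlarges their span. At a receiver inside the group, it multiplies them by new variables, which keeps the streams apart. ZF does not disturb either fact, because it uses only rows outside the group.

\subsection{Bounds}
Let
\begin{equation}
\mathcal R=\{(r,q)\in[K]^2:(r-K+q)\mu\ge1\}.
\end{equation}
For $(r,q)\in\mathcal R$, call an integer $\rho_2\in[1,K\mu]$ \emph{admissible} if, with $\rho_1=K\mu/\rho_2$,
\begin{equation}\label{eq:adm}
\rho_1\left[\binom K{\rho_2}-\binom{2K-r-q}{\rho_2}\right]\ge\binom K{\rho_2}.
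\end{equation}
The value $\rho_2=1$ is always admissible, since \eqref{eq:adm} then reads $(r-K+q)\mu\ge1$. For $1\le t\le p\le q$, put
\begin{equation}
\alpha_p=\frac{\binom qp\binom{K-q}{r-p}}{\binom Kr},\qquad
\theta_{p,t}=\rho_1\frac{\binom pt\binom{K-p}{\rho_2-t}}{\binom K{\rho_2}},\qquad
\beta_{p,t}=\min\Big\{\theta_{p,t},\Big(1-\sum_{s>t}\theta_{p,s}\Big)^{+}\Big\},
\end{equation}
and
\begin{equation}\label{eq:D}
D_p(t)=\begin{cases}
1,& t\ge M,\\[1mm]
1+\dfrac1{t\binom pt},& t=M-1,\\[3mm]
\min\Big\{\dfrac Mt,\ \min\limits_{s\in[t]}\Big(1+\dfrac{M-s}{p-s+1}\Big)\Big\},& t\le M-2.
\end{cases}
\end{equation}

\begin{theorem}[Inner bound]\label{thm:inner}
For every $(r,q)\in\mathcal R$ and every admissible $\rho_2$, the following triplet is achievable:
\begin{align}
\tau_{\rm a}^{\rm u}(r)&=\frac{(M-1)r+K}{K},\label{eq:u}\\
\tau_{\rm a}^{\rm c}(r,q)&=\frac{Mr\mu(H_K-H_{K-q})}{K},\label{eq:c}\\
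\tau_{\rm a}^{\rm d}(r,q)&=\sum_{p=r-K+q}^{\min\{r,q\}}\alpha_p\sum_{t=1}^{p}\beta_{p,t}\,D_q(t).\label{eq:d}
\end{align}
With NULT $\tau_{\rm a}^{\rm u}(r)$, every point in the convex hull of the pairs $(\tau_{\rm a}^{\rm c}(r,q),\tau_{\rm a}^{\rm d}(r,q))$, $\lceil1/\mu\rceil+K-r\le q\le K$, is achievable.
\end{theorem}
\begin{proof}See Section \ref{sec:scheme}.\end{proof}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:inner} contains \cite[Theorem 1]{LTZS}. With $p=p_1$ and $t=p_2$, our $\alpha_p$, $\theta_{p,t}$ and $D_p(t)$ are $B_{p_1}$, $B_{p_2}$ and $1/d^{\rm d}_{p_1,M,p_2}$ there. The weights $\beta_{p,t}$ express the threshold rule of that theorem: the levels $t\ge l_{p_1}$ are used in full, and level $l_{p_1}-1$ supplies the remainder. The NDLT of \cite{LTZS} is therefore \eqref{eq:d} with $D_p(t)$ in place of $D_q(t)$. It is at least \eqref{eq:d}, because $p\le q$ and \eqref{eq:D} is nonincreasing in $p$. The formula for $\rho_2$ in \cite{LTZS} selects the smallest admissible value, while the text there selects the largest. Both choices are covered.
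\end{remark}

For the converse, we adopt the setting of the proof in \cite{LTZS}. The inputs in the uplink, and the outputs in the downlink, are independent uniform messages. Each must be decoded reliably from the received signal and the channel coefficients. A policy must work for every set $\cK_q$, and its NDLT is that of the worst set. We also require $\E\log(1+|h|^2)<\infty$ for a channel coefficient $h$, since otherwise a single link has infinite capacity. None of these assumptions is needed for Theorem \ref{thm:inner}.

\begin{theorem}[Converse; cf.\ {\cite[Theorem 2]{LTZS}}]\label{thm:outer}
A feasible policy with orders $r,q\in[K]$ satisfies $(r,q)\in\mathcal R$, $\tau^{\rm u}\ge\tau_{\rm a}^{\rm u}(r)$, and
\begin{align}
\tau^{\rm c}&\ge\tau_l^{\rm c}(r,q)=\max_{t\in[q]}\frac{(H_K-H_{K-q+t-1})(r-K+t)^+M\mu}{t},\label{eq:lc}\\
\tau^{\rm d}&\ge\tau_l^{\rm d}(r,q)=\max_{t\in[\min\{q,M\}]}\frac{M-(M-t)(q-t)r\mu/K}{t}.\label{eq:ld}
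\end{align}
Hence, with $r$ fixed, every pair obtained by time sharing over $q$ dominates a point in the convex hull of the pairs $(\tau_l^{\rm c}(r,q),\tau_l^{\rm d}(r,q))$.
\end{theorem}
\begin{proof}See the Appendix.\end{proof}

\subsection{Optimality}
The NULT \eqref{eq:u} meets its lower bound. For the NDLT, \cite[Lemma 1]{LTZS} gives a multiplicative gap of $2(1+(K-r)\mu)$. With \eqref{eq:d}, the dependence on $r$ disappears.

\begin{corollary}
For every $(r,q)\in\mathcal R$, we have $\tau_{\rm a}^{\rm d}(r,q)<2\tau_l^{\rm d}(r,q)$.
\end{corollary}
\begin{proof}
Each case of \eqref{eq:D} gives $D_q(t)\le(M+q-1)/q$; for $t=M-1$, use $t\binom qt\ge q$. The weights in \eqref{eq:d} sum to one, as shown in Section \ref{sec:down}. Taking $t=\min\{q,M\}$ in \eqref{eq:ld} gives $\tau_l^{\rm d}\ge M/\min\{q,M\}$. The ratio is thus at most $(M+q-1)/\max\{q,M\}<2$.
\end{proof}

\section{Achievable Scheme}\label{sec:scheme}

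\subsection{Linear Precoding}
Measure data in \emph{units} of $F$ bits. A delivery that takes $T$ slots, and whose maximal error probability vanishes as $F\to\infty$, has \emph{cost} $\lim_{P\to\infty}\lim_{F\to\infty}\E[T]\log P/F$. Costs scale with the amount of data and add under time division. A limit of achievable costs is achievable, because the scheme may depend on $P$.

We use one standard coding theorem \cite[Sec.~5.4]{TV}. Consider the channel $x\mapsto x+\sigma Z$, where $Z\sim\mathcal{CN}(0,1)$ and $\sigma$ is i.i.d.\ over uses and known at the output. Codewords of power at most $P$ achieve every rate below $\E\log(1+P/\sigma^2)$, with vanishing maximal error probability.

A \emph{stream} is a piece of data known to some transmitters and requested by some receivers. A \emph{beam} for it is a column vector $\bb$ of rational functions of $\bH$, with zero entries at the transmitters that do not know the stream. Its \emph{gain} at receiver $j$ is the rational function $\bh_j\bb$. The first lemma is the usual symbol-extension argument.

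\begin{lemma}\label{lem:count}
Let finitely many streams of one unit each be given beams. Suppose that, at each receiver, all gains together span a space of dimension at most $L$ over $\mathbb C$. Suppose also that the gains of the streams it requests are linearly independent modulo the span of the other gains. Then cost $L$ is achievable.
\end{lemma}
\begin{proof}
Let there be $S$ streams. In a block of $L$ slots, stream $s$ sends one code symbol $x_s$ by
\[
\mathbf X(\ell)=c(\ell)\sum_s\bb_s(\bH(\ell))\,x_s,\qquad
c(\ell)^{-2}=S\Big(1+\sum_s\|\bb_s(\bH(\ell))\|^2\Big).
\]
By Cauchy--Schwarz, $\|\mathbf X(\ell)\|^2\le\frac1S\sum_s|x_s|^2$, so codewords of power $P$ meet the power constraint.

Fix a receiver. Its requested gains, followed by a basis for the span of the other gains, form an independent list $f_1,\dots,f_J$ with $J\le L$. It observes
\[
Y(\ell)/c(\ell)=\sum_{a=1}^Jf_a(\bH(\ell))\,\xi_a+Z(\ell)/c(\ell),
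\]
where the $\xi_a$ do not depend on $\ell$ and include all the requested symbols.

The determinant of $[f_a(\bH(\ell))]_{\ell,a\in[J]}$ is a nonzero rational function. Indeed, by induction on $J$, expansion along the last row gives a nontrivial combination of the independent functions $f_a(\bH(J))$. A nonzero polynomial in independent continuous random variables is almost surely nonzero, by induction on the number of variables. So, almost surely, the beams are defined and this matrix is invertible.

After inverting it, the receiver has each requested symbol in Gaussian noise, whose variance is finite and depends only on the channels in the block. Let $\sigma^2$ be the largest such variance over all receivers and streams. By adding noise, every receiver obtains the channel $x\mapsto x+\sigma Z$ for each stream it requests. Fatou's lemma gives $\E\log(1+P/\sigma^2)\ge(1-o(1))\log P$, and one use of this channel takes $L$ slots.
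\end{proof}

\begin{lemma}[Alignment]\label{lem:align}
Consider distinct groups of receivers, all of the same size. Each group $\cG$ requests $a$ messages of one unit, with beams $\bb_{\cG,1},\dots,\bb_{\cG,a}$. Suppose that these beams are polynomial, do not involve the rows $\bh_j$ with $j\in\cG$, and are linearly independent over the field of rational functions. Suppose that each receiver lies in at most $w$ groups, and that at most $e$ other groups have a nonzero gain at it. Then cost $aw+e$ is achievable.
\end{lemma}
\begin{proof}
Let $E$ be the number of entries of $\bH$ in the rows outside a group. Let $\cV_\cG(\nu)$ be the set of the $\nu^E$ monomials in these entries in which every exponent lies in $\{2,\dots,\nu+1\}$. Cut message $s$ of group $\cG$ into $\nu^E$ equal streams, with beams $v\,\bb_{\cG,s}$ for $v\in\cV_\cG(\nu)$. Fix a receiver $j$.

\emph{Different groups do not mix.} Every monomial of a gain $v\,\bh_j\bb_{\cG,s}$ has degree at most one in each row of $\cG$, and at least two in every other row. The monomial therefore determines $\cG$, so the gains of different groups have no monomial in common.

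\emph{Requested gains are independent.} Let $j\in\cG$. A linear relation among the gains of $\cG$ has the form $\bh_j\sum_sf_s\bb_{\cG,s}=0$, with each $f_s$ in the span of $\cV_\cG(\nu)$. The vector $\sum_sf_s\bb_{\cG,s}$ does not involve $\bh_j$, so it is zero. Hence every $f_s$ is zero.

\emph{Interference aligns.} Let $j\notin\cG$, and let $\delta$ bound the degrees of all the polynomials $\bh_j\bb_{\cG,s}$. These involve only rows outside $\cG$, so every gain of $\cG$ lies in the span of $\cV_\cG(\nu+\delta)$.

Lemma \ref{lem:count} now applies with $L=aw\nu^E+e(\nu+\delta)^E$ to streams of $\nu^{-E}$ units. The cost is $aw+e(1+\delta/\nu)^E$. Let $\nu\to\infty$.
\end{proof}

\subsection{Task Assignment}
Each user divides its inputs equally among the $r$-element sets $\cK'\subseteq[K]$, and assigns each share to all the ENs in its set. The repetition order is $r$, and every EN receives $MNr/K$ inputs.

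\subsection{Input Uploading}
Take $F=NnB$. Apply Lemma \ref{lem:align} with the sets $\cK'$ as groups, and with the beam $\mathbf e_i$ for the share of user $i$. Here $a=M$, $w=\binom{K-1}{r-1}$ and $e=\binom{K-1}r$, and each message has $1/\binom Kr$ units. The cost is
\[
\frac{M\binom{K-1}{r-1}+\binom{K-1}r}{\binom Kr}=\frac{Mr+K-r}{K},
\]
which is \eqref{eq:u}.

\subsection{Edge Computing}
Multiply $\mathbf A$ by a $\rho_1m\times m$ Vandermonde matrix with distinct nodes, which exists once $2^B\ge\rho_1m$. For any input $\mathbf u$, its products with any $m$ of the coded rows determine $\mathbf{Au}$. Divide the coded rows equally among the $\rho_2$-element sets $\cK''\subseteq[K]$, and store each share at all the ENs in its set. Every EN stores $\rho_1\rho_2m/K=\mu m$ rows.

All ENs have the same load, so $T^{\rm c}=\mu m(MNr/K)\,\omega_{q:K}$, where $\omega_{q:K}$ is the $q$-th smallest of the $\omega_k$. By memorylessness, the successive gaps between the ordered $\omega_k$ have means $\frac1{K\eta},\frac1{(K-1)\eta},\dots$. Hence
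\begin{equation}\label{eq:order}
\E[\omega_{q:K}]=(H_K-H_{K-q})/\eta,
\end{equation}
which gives \eqref{eq:c}.

\subsection{Output Downloading}\label{sec:down}

\begin{lemma}\label{lem:down}
Consider $q$ transmitters and $M$ users, and let $t\in[q]$. Suppose that every $t$-element set $\cT$ of transmitters holds, for every user, a message of $1/\binom qt$ units. Then cost $D_q(t)$ is achievable.
\end{lemma}
\begin{proof}
\emph{(a) Cost $1+\frac{M-s}{q-s+1}$ for $1\le s\le\min\{t,M\}$.} Divide each message of $\cT$ equally among the pairs $(\cS,k)$ with $|\cS|=s-1$, $k\notin\cS$ and $\cS\cup\{k\}\subseteq\cT$. By symmetry, every pair gets the same amount of data for each user. Serve the sets $\cS$ one at a time.

Given $\cS$ and a user $i$, let $\cJ=\{i+1,\dots,i+s-1\}$ modulo $M$. For $k\notin\cS$, the beam $\bb_{i,k}$ has the entry $\det\bH_{\cJ,\cS}$ at $k$, the entries $-\adj(\bH_{\cJ,\cS})\bH_{\cJ,k}$ on $\cS$, and zeros elsewhere. For $s=1$, it is $\mathbf e_k$.

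These beams have zero gain on $\cJ$, and they do not involve $\bh_i$. They are independent, because outside $\cS$ they are nonzero multiples of distinct unit vectors. Each user lies in $\cJ$ for $s-1$ values of $i$. So Lemma \ref{lem:align} applies to the groups $\{i\}$ with $a=q-s+1$, $w=1$ and $e=M-s$. The cost per unit delivered to each user is $(a+e)/a$, as claimed.

\emph{(b) Cost $1$ for $t\ge M$, and cost $M/t$ for $t<M$.} The first claim is (a) with $s=M$. For the second, apply the first in turn to each of the $M$ cyclic windows of $t$ users, each time sending a fraction $1/t$ of their messages.

\emph{(c) Cost $1+1/\big(t\binom qt\big)$ for $t=M-1$.} Fix a user $i$. Let $\bG_\cT$ be the $t\times t$ submatrix of $\bH$ with columns $\cT$ and all rows except $i$. Cut the message from $\cT$ to $i$ into $t$ equal streams. Their beams are the columns of $\bG_\cT^{-1}$, padded with zeros outside $\cT$. Do the same for every user.

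Every interfering gain is then $0$ or $1$. The requested gains at user $i$ are the entries of the rows $\bH_{i,\cT}\bG_\cT^{-1}$. To see that they are independent modulo constants, suppose that
\[
\sum_\cT\frac{\bH_{i,\cT}\adj(\bG_\cT)\,\mathbf c_\cT}{\det\bG_\cT}
\]
is constant for some vectors $\mathbf c_\cT\in\mathbb C^t$. The denominators are pairwise non-proportional irreducible polynomials.\footnote{A determinant of indeterminates is linear in each row and in each column. In a factorization, each row and each column therefore occurs in only one factor. Since every row meets every column, this factor is the same for all of them.} Clearing them shows that each denominator divides its own numerator. In the entries of $\bG_\cT$, the denominator has degree $t$ and the numerator has degree at most $t-1$, so the numerator is zero. The entries of $\bH_{i,\cT}$ do not occur in $\bG_\cT$. Hence $\adj(\bG_\cT)\mathbf c_\cT=0$, and so $\mathbf c_\cT=0$.

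Lemma \ref{lem:count} applies with $L=t\binom qt+1$ to streams of $1/\big(t\binom qt\big)$ units.
\end{proof}

It remains to choose what to send. Take $F=NmB$ and fix $\cK_q$. An input assigned to $\cK'$ has been processed by the ENs in $\cP=\cK'\cap\cK_q$. The size $p$ of $\cP$ lies between $r-K+q$ and $\min\{r,q\}$, and it takes the value $p$ for a fraction $\alpha_p$ of each user's inputs.

The product of this input with a row stored at $\cK''$ is held by the set $\cP\cap\cK''$. Each $t$-element subset of $\cP$ arises from $\binom{K-p}{\rho_2-t}$ sets $\cK''$, and so accounts for $\theta_{p,t}m/\binom pt$ products. Since $K-p\le2K-r-q$, condition \eqref{eq:adm} gives
\[
\sum_{t\ge1}\theta_{p,t}=\rho_1\left[1-\binom{K-p}{\rho_2}\Big/\binom K{\rho_2}\right]\ge1,
\qquad\text{and hence}\qquad\sum_{t\ge1}\beta_{p,t}=1.
\]
For every $t$, select $\beta_{p,t}m/\binom pt$ products from each $t$-element subset of $\cP$. These are the products with $m$ distinct coded rows, so they determine the output.

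Now collect the selections over all inputs. For each user, the selected products held by $t$-element sets amount to $\sum_p\alpha_p\beta_{p,t}$ units. All counts are invariant under permutations of $\cK_q$, so this amount is spread equally over the $t$-element subsets of $\cK_q$. Applying Lemma \ref{lem:down} once for each $t$ gives \eqref{eq:d}, whatever $\cK_q$ is. The error probabilities of both links vanish for all message values, so the policy is feasible.

\subsection{Inner Bound of Compute-Download Latency Region}
The assignment and the upload do not depend on $q$ or $\rho_2$. Cut $\mathbf A$ into parts with $\lambda_qm$ rows, where $\sum_q\lambda_q=1$, and run the scheme with recovery order $q$ on part $q$. Storage, computation time and download time are all proportional to the number of rows. Hence the pair $\sum_q\lambda_q(\tau_{\rm a}^{\rm c}(r,q),\tau_{\rm a}^{\rm d}(r,q))$ is achievable, with irrational weights obtained as limits. Letting the parts use different storage fractions gives, in the same way, the memory sharing that \cite{LTZS} uses for non-integer $K\mu$. This completes the proof of Theorem \ref{thm:inner}.\hfill$\blacksquare$

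\section{Numerical Examples and Discussion}\label{sec:examples}

For $q=M=3$ and $t=2$, part (c) of Lemma \ref{lem:down} delivers six streams to each user in seven slots. It thus attains the per-user DoF $6/7$ of \cite{MN,XTL} with a finite extension. Unlike \cite{MN}, it relies on the time variation of the channel.

The worked example of \cite{LTZS} has $M=K=5$, $\mu=3/5$, $(r,q)=(4,3)$ and $\rho_2=2$. Here $(\alpha_2,\alpha_3)=(3/5,2/5)$, $(\beta_{2,1},\beta_{2,2})=(17/20,3/20)$ and $(\beta_{3,1},\beta_{3,2})=(11/20,9/20)$. With $D_p(t)$, the NDLT is $1613/600\approx2.69$, as found there. Since $D_3(1)=D_3(2)=7/3$, formula \eqref{eq:d} gives $7/3\approx2.33$. For $\mu=1$ and $(r,q)=(1,K)$, the NDLT falls from $M$ to $(M+K-1)/K$, which meets \eqref{eq:ld} at $t=1$.

The last example shows why $r$ is held fixed in the final sentence of Theorem \ref{thm:outer}. Let $M=K=3$ and $\mu=1$. For $r=3$, the lower-bound pairs are $(1,3)$, $(5/2,3/2)$ and $(11/2,1)$, each with coordinate sum at least $4$. Yet $(r,q)=(1,3)$ achieves $(11/6,5/3)$, with sum $7/2$ and a shorter upload. If the region also admits smaller repetition orders, as in \cite[Definition 3]{LTZS}, the outer hull must be taken over those orders too.

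\section{Conclusions}\label{sec:concl}
The inner bound of \cite{LTZS} follows from a dimension count, one alignment lemma and one channel-inversion argument. The main simplification is to build precoders from the raw channel coefficients of the unintended receivers, which makes the relations among zero-forced gains irrelevant. Scheduling all non-straggling ENs together also brings the download latency within a factor of two of the lower bound for every feasible $(r,q)$.

\section*{Appendix: Proof of Converse}

Let $\gamma_{i,k}\in[0,1]$ be the fraction of the inputs of user $i$ that are assigned to EN $k$. Its average over all pairs $(i,k)$ is $r/K$.

Some input is assigned to at most $r$ ENs. If as many of these as possible straggle, the ENs in $\cK_q$ hold at most $(r-K+q)^+\mu m$ field elements that depend on its output. That output consists of $m$ uniform elements, independent of the other outputs. Fano's inequality therefore forces $(r,q)\in\mathcal R$.

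\subsection{A Bound for Both Links}
\begin{lemma}\label{lem:cut}
On either link, let $W$ denote all the messages. Let $\cJ$ be a set of $t$ receivers, and let $W_\cJ$ be the messages they request. Let $Q$ be a function of $W$ that, with the channel coefficients, determines the signals of all transmitters outside a set $\cS$ of size $t$. If $\Ent(W)-\Ent(Q|W_\cJ)\ge\kappa F$, then the cost is at least $\kappa/t$.
\end{lemma}
\begin{proof}
Condition on the channel sequence, which fixes the block length $T$. Terms $o(F)$ below are understood in probability. The chain rule gives
\begin{align*}
\Ent(W)\le{}&I(W;Y_\cJ)+\Ent(W_\cJ|Y_\cJ)+\Ent(Q|W_\cJ)\\
&+I(W;Y_{\cJ^c}|Y_\cJ,Q)+\Ent(W|Y_\cJ,Y_{\cJ^c}).
\end{align*}
By Fano's inequality, it follows that
\begin{equation}\label{eq:fano}
\kappa F-o(F)\le I(W;Y_\cJ)+I(W;Y_{\cJ^c}|Y_\cJ,Q).
\end{equation}
Given $W$, only unit-variance noise remains. So each received symbol contributes to \eqref{eq:fano} at most the logarithm of its second moment, after we subtract any function of the conditioning variables.

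With $P_\ell=\E\|\mathbf X(\ell)\|^2$, this moment is at most $1+\|\bH\|^2P_\ell$. For $j\notin\cJ$, we may instead use $Q$ to remove the signals from outside $\cS$, and then use $Y_\cJ$ to cancel those from $\cS$. This leaves $Z_j-\bH_{j,\cS}\bH_{\cJ,\cS}^{-1}Z_\cJ$. Put $g_j=\|\bH_{\cJ,\cS}^{-1}\|^2$ for $j\notin\cJ$, and $g_j=\infty$ for $j\in\cJ$. In all cases the moment can be made at most
\[
1+\|\bH\|^2\min\{P_\ell,g_j\}\le(1+\|\bH\|^2)(1+P_\ell/P)(1+\min\{P,g_j\}).
\]
Concavity and the power constraint give $\sum_\ell\log(1+P_\ell/P)\le T\log(1+K+M)$. Hence $\kappa F-o(F)\le\sum_{\ell\le T}\phi(\bH(\ell))$, where
\[
\phi=\sum_j\log\big[(1+K+M)(1+\|\bH\|^2)(1+\min\{P,g_j\})\big].
\]
By the strong law of large numbers, this sum is at most $(\E\phi+1)T$ plus an almost surely finite variable that does not depend on $F$. Thus $\liminf_F\E[T]/F\ge\kappa/(\E\phi+1)$. Finally, $g_j<\infty$ almost surely for $j\notin\cJ$, so dominated convergence gives $\E\phi=t\log P+o(\log P)$.
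\end{proof}

\subsection{Lower Bound of NULT}
Take $F=NnB$, $\cJ=\{k\}$ and $\cS=\{i_0\}$, and let $Q$ be the inputs of all users except $i_0$. Then $\Ent(W)=MF$ and $\Ent(Q|W_\cJ)=F\sum_{i\ne i_0}(1-\gamma_{i,k})$. Lemma \ref{lem:cut} gives $\tau^{\rm u}\ge1+\sum_{i\ne i_0}\gamma_{i,k}$. Averaging over $(i_0,k)$ yields $\tau^{\rm u}\ge1+(M-1)r/K$.

\subsection{Lower Bound of NCT}
We follow the order-statistics argument of \cite{LTZS}. The loads $\sum_i\gamma_{i,k}$ are at most $M$ and sum to $Mr$. So the $t$-th smallest is at least $M(r-K+t)^+/t$, and at least $K-t+1$ ENs have a load this large. At least $K-q+t$ ENs have $\omega_k\ge\omega_{q-t+1:K}$. Hence at least $K-q+1$ ENs have both properties, and one of them lies in $\cK_q$. Therefore
\[
T^{\rm c}\ge\mu mN\,\frac{M(r-K+t)^+}{t}\,\omega_{q-t+1:K},
\]
and \eqref{eq:order} gives \eqref{eq:lc}.

\subsection{Lower Bound of NDLT}
Take $F=NmB$. Choose a set $\cK_q$, a set $\cS\subseteq\cK_q$ of $t$ ENs, and a set $\cJ$ of $t$ users. Let $Q$ be the products computed by the ENs in $\cK_q\setminus\cS$. The products that belong to users in $\cJ$ are functions of $W_\cJ$, so Lemma \ref{lem:cut} gives
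\[
t\,\tau^{\rm d}\ge M-\mu\sum_{i\notin\cJ}\ \sum_{k\in\cK_q\setminus\cS}\gamma_{i,k}.
\]
Averaging over all three choices replaces each of the $(M-t)(q-t)$ terms by $r/K$. This proves \eqref{eq:ld}, and with it Theorem \ref{thm:outer}.\hfill$\blacksquare$

\end{document}
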